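# Length-independent spin transmission in a superfluid of total angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-orbit coupling in an easy-plane magnet violates spin conservation and leaves only a joint U(1) rotation of spin and space. Zhang and Shindou solved the spin-injection problem for the resulting superfluid to first order in the coupling $\alpha$, and concluded that the injected flow is unstable and dissipative. We study the same problem beyond perturbation theory. For every $0<\alpha<1$, we prove that a straight wire transmits a fraction of the injected spin current that is bounded below independently of its length, the current, and the initial state. For an explicit range of contacts, the lost fraction is $O(\alpha^2)$ uniformly in the length. These bounds hold for every global solution that obeys the balance of energy and momentum. For weak coupling, we prove that the oscillating state is an exponentially attracting limit cycle, even at the resonances where the first-order formulas diverge. Its dc transmission is obtained in closed form and is non-reciprocal in a curved wire. We also derive a Landau criterion that separates stable from unstable bulk flows at any $\alpha$.

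## I. Introduction

A superfluid carries a current over long distances without loss, and Landau traced this property to the stability of the flow [1]. Easy-plane magnets can carry spin in the same way [2–4]. Interactions that violate spin conservation put this transport in doubt. In-plane anisotropy produces a threshold current [3,5], and the fate of long-range transport under dipolar interactions has been debated on the basis of simulations [6,7]. The Dzyaloshinskii–Moriya interaction can make spin transport by domain walls non-reciprocal [8].

Zhang and Shindou [9] considered a spin-orbit coupling (SOC) that preserves the joint rotation of spin and space. To first order in its strength $\alpha$, they found that a steady injection of spin produces oscillations that depend on the curvature of the sample. Their formulas diverge at certain resonances. They also showed that the oscillating state is not a local minimum of the energy, and inferred that it decays. They modeled the decay by a bulk relaxation term, under which the transmitted current vanishes in a long wire. Their analysis does not determine whether the equation of motion (EOM) itself produces any such decay.

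In this paper, we show that the clean model produces no such loss of spin current in a straight wire. Our main result (Theorem 1) bounds the dc spin transmission from below at any $0<\alpha<1$, with no dependence on the length or the initial state. We then prove that for weak SOC the oscillating state exists and attracts other solutions, and we compute its non-reciprocal dc response (Theorem 2). Finally, we determine which bulk flows are stable (Theorem 3).

The EOM of the straight wire is the nonlinear variational wave equation of liquid-crystal theory [10]. Its smooth solutions can form cusps [11] and can be continued as weak solutions on the line [12]. Its traveling waves were studied in Refs. [9,13]. Our bounds on time averages from integral balances are in the spirit of Howard's bounds for turbulence [14]. Our decay estimate uses the multiplier method [15]. Time-periodic solutions of quasilinear hyperbolic systems are known under periodic boundary forcing [16], whereas here the drive is constant and the period is unknown. Theorem 3 has a counterpart for the nonlinear Klein–Gordon equation, due to Jones, Marangell, Miller, and Plaza [17], and our instability proof follows their strategy.

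The paper is arranged as follows. Section II defines the model, and Sec. III gives its conservation laws. Section IV states the results on spin injection. Section V discusses dissipation and the Landau criterion, and Sec. VI is a summary.

The proofs are in the appendices. Appendices A and B prove Theorem 1, Appendices C and D prove Theorem 2, and Appendix E proves Theorem 3.

## II. Model

The Goldstone mode $\theta$ of a two-dimensional (2D) film is described by [9]

$$
\mathcal L=\tfrac12\theta_t^2-\tfrac12\nabla\theta\cdot A\nabla\theta,\qquad
A=\begin{pmatrix}1-\alpha\cos2\theta&-\alpha\sin2\theta\\-\alpha\sin2\theta&1+\alpha\cos2\theta\end{pmatrix},\tag{1}
$$

with $0<\alpha<1$. Subscripts $t,x,y,z$ denote derivatives. The straight and circular wires of Ref. [9] are both given by

$$
\mathcal L=\tfrac12\phi_t^2-\tfrac12a(\phi)(\phi_x+\kappa)^2,\qquad a(\phi)=1-\alpha\cos2\phi .\tag{2}
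$$

For the straight wire, $\kappa=0$ and $\phi=\theta$. For a wire of radius $r$, $x$ is the arc length, $\kappa=1/r$, and $\phi=\theta-\kappa x+\pi/2$. The spin density and spin current are

$$
s=\phi_t,\qquad j=-a(\phi)(\phi_x+\kappa).\tag{3}
$$

We write $h=1/a$. Its extreme values are $h_\pm=1/(1\mp\alpha)$, and its mean over $\phi$ is $\bar h=(1-\alpha^2)^{-1/2}$.

A constant current $j_0\neq0$ enters at $x=0$, and a diffusive lead is attached at $x=L$:

$$
j(0,t)=j_0,\qquad s(L,t)=k_\infty\, j(L,t)+\sigma(0,t),\tag{4}
$$

$$
T\sigma_t=\sigma_{zz}-\sigma\quad(z>0),\qquad -\sigma_z(0,t)=\Delta\, j(L,t).\tag{5}
$$

These are the boundary conditions of Refs. [2,9] in the time domain. In the notation of Ref. [9], $T=T_1'$, $k_\infty=\chi/\beta_t>0$, and $\Delta=(\chi/\chi')\sqrt{T_1'/D_s}$. The field $\sigma$ is $\chi/\chi'$ times the spin density of the lead, and $z$ is measured in diffusion lengths. At frequency $\omega$, the lead imposes $s=k_\omega j$ with

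$$
k_\omega=k_\infty+\Delta(1+i\omega T)^{-1/2},\qquad k_0=k_\infty+\Delta .\tag{6}
$$

We call the lead *Ohmic* if $\Delta=0$, in which case $\sigma$ is absent.

## III. Classical motion and conserved currents

The EOM of Eq. (2) can be written as

$$
s_t+j_x=\tfrac12h'(\phi)j^2,\qquad (hj)_t+s_x=0 .\tag{7}
$$

The term $\frac12h'j^2$ is the spin torque. Spin is not conserved, but the densities

$$
e=\tfrac12(s^2+hj^2),\qquad p=s(hj+\kappa)\tag{8}
$$

satisfy

$$
e_t+(sj)_x=0,\qquad p_t+(e+\kappa j)_x=0 .\tag{9}
$$

Here $e$ is the energy density. In the straight wire, $p$ is the momentum density. In the curved wire, $rp$ is the density of total angular momentum.

Let $H=\int e\,dx$ and $P=\int p\,dx$. For $0\le v\le\sqrt{1-\alpha}$, consider the balance

$$
\big[H-vP\big]_0^t\le\int_0^t\big[\mathcal F_v(0,t')-\mathcal F_v(L,t')\big]dt',\qquad \mathcal F_v=sj-v(e+\kappa j).\tag{10}
$$

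We call a solution *regular* if $s$ and $j$ are bounded in the Sobolev space $H^1$ on finite time intervals. Regular solutions satisfy Eq. (10) with equality.

Because cusps may form, we also allow weak solutions. A solution for all $t\ge0$ is *admissible* if:

- $\phi$ is continuous and the energy, including that of the lead, is finite;
- $s=\phi_t$ and $j$ have locally square-integrable boundary values that obey Eqs. (4) and (5);
- Eq. (10) holds.

The inequality leaves room for dissipation at cusps. Physically, a cusp moves at the sound velocity $\pm\sqrt a$ and removes momentum $\pm1/\sqrt a$ per unit energy, so it can only lower $H-vP$.

## IV. Spin injection and transport

The dc transmission $\tau$ is the long-time average of $j(L,t)/j_0$. If the average does not converge, $\tau$ denotes any of its limit points. The curvature enters through $\rho=\kappa/j_0$. We define

$$
B(v)=\min_{k\in\{k_\infty,k_0\}}\Big[k-\frac v2(k^2+h_+)\Big],\qquad
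v_*=\min_{k\in\{k_\infty,k_0\}}\frac{2k}{k^2+h_+}.\tag{11}
$$

Then $B(v)\ge0$ for $v\le v_*$, and $0<v_*\le\sqrt{1-\alpha}$.

**Theorem 1.** *Let $0<\alpha<1$ and $L>0$. Every admissible solution has $0\le\tau\le1$ and obeys the following bounds.*

*(a) If $h_-+2\rho>0$, which always holds in a straight wire, then*

$$
\tau\ge\frac{v_*(h_-+2\rho)}{2(k_0+v_*\rho)}>0 .\tag{12}
$$

*(b) Put $\delta=h_+-\bar h$, $\gamma=2-k_\infty/k_0$, and $M(v)=v(\bar h+\rho-\delta/2)-k_0$. For every $0<v<v_*$ with $M(v)>0$,*

$$
1-\tau\le\frac{v\,\delta^2}{8M(v)}\left[\frac1{k_0^2}+\frac{v\gamma^2}{2B(v)}\right].\tag{13}
$$

Neither bound contains $L$ or the initial data, and the motion need not be periodic. The mechanism is simple. The injector supplies a momentum flux that does not vanish even when the spins are at rest. The wire cannot absorb momentum, so the lead must take it up, and it can do so only if the spins precess.

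For a straight wire with an Ohmic lead, Eq. (12) becomes

$$
\tau\ge\frac{1-\alpha}{(1+\alpha)\,[1+(1-\alpha)k_0^2]} .\tag{14}
$$

Since $\delta=\alpha+O(\alpha^2)$, part (b) limits the loss to second order in the SOC. For an Ohmic lead and $\alpha\to0$, it applies when $k_0^2<1+2\rho$. For example, a straight wire with $\alpha=0.1$ and an Ohmic lead with $k_0=1/2$ has $\tau>0.92$ at every length, as follows by setting $v=0.64$. For a straight wire with any Ohmic $k_0<1$, Appendix B gives

$$
1-\tau\le\frac{\alpha^2}{8k_0^2(1-k_0)^2}+O(\alpha^3),\tag{15}
$$

where the remainder depends only on $k_0$.

For weak SOC we can identify the motion itself. At $\alpha=0$, the steady state is $(s,j,\sigma)=(k_0j_0,\ j_0,\ \Delta j_0e^{-z})$.

**Theorem 2.** *Fix $L$, $\kappa$, $j_0$, the lead, and any $R>0$. There is $\alpha_0>0$ such that the following holds for $0<\alpha<\alpha_0$.*

*(a) There is a regular solution with $\phi(x,t+\pi/\Omega)=\phi(x,t)+\pi$, where $\Omega=k_0j_0\tau$. Take any initial data that satisfy the boundary conditions and lie within a distance $R$ of the $\alpha=0$ steady state in $H^1\times H^1\times H^2$. Their solution stays regular for all time. It converges exponentially, in the energy norm, to a time translate of the periodic solution.*

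*(b) With $\omega=2k_0j_0$, the transmission is*

$$
1-\tau=\frac{\alpha^2}{2}\,\frac{\operatorname{Re}k_\omega}{k_0}\,\frac{|N|^2}{|\cos\omega L+ik_\omega\sin\omega L|^2}+O(\alpha^3),\tag{16}
$$

$$
N=j_0\int_0^Le^{-2i(j_0+\kappa)x}\,(i\cos\omega x+2k_0\sin\omega x)\,dx .\tag{17}
$$

This limit cycle is the state studied at first order in Ref. [9]. The denominator in Eq. (16) never vanishes. The resonances $k_0^2=(1+\rho)^2$ therefore cause no divergence in a finite wire, and no bulk damping is needed to remove one.

Equation (16) also shows that Theorem 1 is close to optimal. In a straight wire with an Ohmic lead, the supremum over $L$ of the coefficient of $\alpha^2$ approaches the coefficient in Eq. (15), in ratio, as $k_0\to0$ or $k_0\to1$ through irrational values (Appendix D). At $k_0=1$ the coefficient grows as $(j_0L)^2/8$, so no uniform bound of the form (15) holds there.

In a curved wire, $|N|$ changes when $j_0$ is reversed. The non-reciprocity found in Ref. [9] for the oscillations thus appears in the dc current as well. Consider a quarter circle, $L=\pi r/2$, with an Ohmic lead of $k_0=1/2$. Then

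$$
1-\tau=\begin{cases}O(\alpha^3), & j_0=+2/(3r),\\[2pt] \dfrac{8\pi^2}{63}\alpha^2+O(\alpha^3), & j_0=-2/(3r).\end{cases}
$$

## V. Dissipation effect

Reference [9] showed that the energy of the oscillating state can be lowered by a suitable deformation. Theorem 2 shows that for weak SOC this does not lead to a decay, since the driven system returns to the oscillating state after a perturbation. The relaxation term $-T_1^{-1}\theta_t$ proposed there gives $\tau=T_1/(T_1+k_0L)$ at leading order, which vanishes as $L\to\infty$. Theorem 1 excludes this law in a clean straight wire at every $\alpha$.

The conclusion survives local imperfections, which Ref. [9] named as the trigger of the decay. Let $h(\phi,x)$ be smooth and $\pi$-periodic in $\phi$, with $h_-\le h\le h_+$. Every global regular solution in a straight wire then satisfies (Appendix B)

$$
\tau\ge\frac{v_*h_-}{2k_0}\,e^{-W},\qquad W=\int_0^L\max_\phi|\partial_x\ln h|\,dx .\tag{18}
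$$

A fixed set of smooth defects thus lowers the bound by a fixed factor, however long the wire is. Theorem 2(a) also holds for $h=1+\alpha b(\phi,x)$ with any fixed smooth $b$ that is $\pi$-periodic in $\phi$. Disorder with $W\propto L$, or Gilbert damping, can still relax the current.

The SOC does cause a true bulk instability, but only for fast textures. Consider Eq. (2) on the whole line. Let $\phi=\Phi(x-vt)$ be a traveling wave that winds with mean gradient $-g\ne0$ and mean frequency $\Omega=gv$. We write a perturbed field as $\Phi(x-vt+U)$, so that $U$ is the local displacement of the texture.

**Theorem 3.** *Let $0<\alpha<1$.*

*(a) If $v^2<1-\alpha$, the wave exists and is unique up to translation. Let $U$ have compact support in space, or be periodic over a whole number of wavelengths. As long as the solution is regular,*

$$
\mathcal E(t)\le\frac{\max\Phi'^2}{\min\Phi'^2}\,\frac{1+\alpha}{1-\alpha-v^2}\,\mathcal E(0),\qquad
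\mathcal E=\int\big[(U_t+vU_x)^2+|\nabla U|^2\big].\tag{19}
$$

*No smallness of $U$ is required. For $\kappa=0$, the same bound holds for smooth solutions of the 2D theory (1).*

*(b) If $v^2>1+\alpha$, the wave exists but is unstable. The linearized EOM has a spatially bounded solution that grows exponentially in time.*

*(c) If $1-\alpha\le v^2\le1+\alpha$, no smooth wave exists unless $g=\pm\kappa$.*

The stable waves minimize $H-vP$ at fixed winding. In a ring, it is therefore the conserved total angular momentum that protects them. In terms of the mean gradient $-q$ of $\theta$, the stability condition is

$$
|\Omega|<\sqrt{1-\alpha}\;|q+\kappa| ,\tag{20}
$$

which is non-reciprocal for $\kappa\neq0$. In a straight junction with weak SOC, $\Omega\simeq k_0j_0$ and $q\simeq j_0$. Equation (20) then reduces to $k_0<1$, the same threshold as for Eq. (15).

## VI. Summary

We have shown that conservation of energy and momentum keeps the spin transmission of the straight total-angular-momentum superfluid bounded away from zero at every length and every $0<\alpha<1$. For weak SOC, the injected flow is a stable limit cycle, with a non-reciprocal dc loss of order $\alpha^2$ in a curved wire. Bulk flows obey the Landau criterion (20).

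Several limits remain. Theorem 1 is an a priori bound, and we have proved global existence only in the range of Theorem 2, where $\alpha_0$ depends on $L$. The motion in a very long junction with $k_0>1$ is not determined beyond the bound (12). That bound does not cover weak backward currents with $-2(1+\alpha)\le j_0r<0$. Finally, all results concern the phase-only theory, which has no vortices or phase slips.

## Appendix A: Long-time averages

Define

$$
E_\sigma=\frac T{2\Delta}\int_0^\infty\sigma^2dz,\qquad \mathcal D=\frac1\Delta\int_0^\infty(\sigma_z^2+\sigma^2)\,dz\ge\frac{\sigma(0)^2}{\Delta}.
$$

Both are zero for an Ohmic lead. Multiplying Eq. (5) by $\sigma$ and by $e^{-z}$ gives

$$
\dot E_\sigma=j(L)\sigma(0)-\mathcal D,\qquad T\frac d{dt}\int_0^\infty\sigma e^{-z}dz=\Delta j(L)-\sigma(0).\tag{A1}
$$

Hence, at $x=L$,

$$
sj=k_\infty j^2+\dot E_\sigma+\mathcal D,\qquad s^2\le2k_\infty^2j^2+2\Delta\mathcal D .\tag{A2}
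$$

We first show that the time averages are finite. The constants $C$ may depend on $L$ and on the data, but they drop out as $t\to\infty$. Let

$$
X(t)=H+E_\sigma+\int_0^t[k_\infty j(L)^2+\mathcal D]\,dt'.
$$

Equation (10) with $v=0$ gives $X(t)\le X(0)+j_0[\phi(0,t)-\phi(0,0)]$. By the Cauchy–Schwarz inequality and Eq. (A2),

$$
|\phi(0,t)-\phi(L,t)|\le C(1+\sqrt X),\qquad|\phi(L,t)-\phi(L,0)|\le C\sqrt{tX}.
$$

Thus $X=O(t)$. The phase difference between the ends and $\int\sigma e^{-z}dz$ are then $O(\sqrt t)$.

For $v^2h_+\le1$ we have $e-vp\ge-v|\kappa s|$, so $H-vP\ge-C\sqrt t$ at large $t$. Equation (10) with any such $v>0$ now gives $\int_0^ts(0)^2dt'=O(t)$. Given a limit point $\tau$, we can therefore choose a sequence of times along which all the averages below converge.

In Appendices A and B, we measure $s$, $j$, and $\sigma$ in units of $j_0$, so that $\mathcal F_v=sj-\frac v2(s^2+hj^2)-v\rho j$. Brackets denote time averages at the inlet ($x=0$) or the outlet ($x=L$). We write $\tilde f=f-\langle f\rangle$ and $\|f\|^2=\langle f^2\rangle$.

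Equation (A1) gives $\langle\sigma(0)\rangle=\Delta\tau$. With the estimates above,

$$
\langle s\rangle_{\rm in}=\langle s\rangle_{\rm out}=k_0\tau,\qquad\langle\mathcal F_v\rangle_{\rm in}\ge\langle\mathcal F_v\rangle_{\rm out}.\tag{A3}
$$

If $f(\phi)$ is $\pi$-periodic with zero mean, then $f(\phi)s$ is the time derivative of a bounded function. At either end, therefore,

$$
k_0\tau\langle f\rangle=-\langle f\tilde s\rangle.\tag{A4}
$$

Since $E_\sigma\ge0$, Eq. (A1) also gives $\Delta\langle j\sigma(0)\rangle\ge\langle\sigma(0)^2\rangle$ at the outlet. Subtracting the means yields $\Delta\langle\tilde j\tilde\sigma\rangle\ge\|\tilde\sigma\|^2$, which is the same as $\|\tilde\sigma-\frac\Delta2\tilde j\|\le\frac\Delta2\|\tilde j\|$. In particular $\langle\tilde s\tilde j\rangle\ge0$. For any real $c$, the triangle inequality gives

$$
\|\tilde s-c\tilde j\|\le\max_{k\in\{k_\infty,k_0\}}|k-c|\;\|\tilde j\|.\tag{A5}
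$$

Taking $c=1/v$ and squaring, we obtain

$$
\langle\tilde s\tilde j\rangle-\tfrac v2\|\tilde s\|^2-\tfrac v2h_+\|\tilde j\|^2\ge B(v)\|\tilde j\|^2 .\tag{A6}
$$

## Appendix B: Bounds on the transmission

For $v=0$, Eq. (A3) reads $k_0\tau\ge k_0\tau^2+\langle\tilde s\tilde j\rangle_{\rm out}\geq k_0\tau^2$. Hence $0\le\tau\le1$.

### 1. Proof of Theorem 1(a)

Take $v=v_*$. Using $h_-\le h\le h_+$ and Eq. (A6), we have

$$
\begin{aligned}
\langle\mathcal F_v\rangle_{\rm in}&\le k_0\tau-\tfrac v2h_--v\rho,\\
\langle\mathcal F_v\rangle_{\rm out}&\ge\big[k_0-\tfrac v2(k_0^2+h_+)\big]\tau^2-v\rho\tau\ge-v\rho\tau .
\end{aligned}\tag{B1}
$$

Equation (A3) then gives $(k_0+v\rho)\tau\ge v(h_-/2+\rho)$. The factor $k_0+v\rho$ is positive because $k_0\ge vh_+/2>-v\rho$. This proves Eq. (12).

### 2. Proof of Theorem 1(b)

Let $u=h-\bar h$. It has zero mean over $\phi$, and $|u|\le\delta$ because $\bar h=\sqrt{h_+h_-}$. At the inlet, Eq. (A4) gives

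$$
\langle u\rangle=\tau\langle u\rangle+(1-\tau)\langle u\rangle\ge-\|u\|\,\|\tilde s\|/k_0-\delta(1-\tau).
$$

Therefore

$$
\langle\mathcal F_v\rangle_{\rm in}\le k_0\tau-v\rho-\frac v2\Big[k_0^2\tau^2+\bar h-\delta(1-\tau)+\|\tilde s\|^2-\frac{\|u\|\|\tilde s\|}{k_0}\Big].\tag{B2}
$$

At the outlet, Eq. (A4) and Eq. (A5) with $c=2k_0$ give

$$
\langle hj^2\rangle=\bar h\tau^2+\frac\tau{k_0}\langle u(2k_0\tilde j-\tilde s)\rangle+\langle h\tilde j^2\rangle
\le\bar h\tau^2+\gamma\|u\|\|\tilde j\|+h_+\|\tilde j\|^2 .
$$

Together with Eq. (A6), this yields

$$
\langle\mathcal F_v\rangle_{\rm out}\ge k_0\tau^2-v\rho\tau-\frac v2(k_0^2+\bar h)\tau^2+B\|\tilde j\|^2-\frac{v\gamma}2\|u\|\|\tilde j\|.\tag{B3}
$$

Now subtract Eq. (B3) from Eq. (B2). The terms without fluctuations combine into $-(1-\tau)m(\tau)$, where

$$
m(\tau)=\tfrac v2\bar h(1+\tau)+v\rho-\tfrac v2\delta-k_0\tau .
$$

Since $B>0$ implies $k_0>v\bar h/2$, we have $m(\tau)\ge m(1)=M$. Equation (A3) thus gives

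$$
M(1-\tau)+\frac v2\|\tilde s\|_{\rm in}^2+B\|\tilde j\|_{\rm out}^2\le\frac v{2k_0}\|u\|_{\rm in}\|\tilde s\|_{\rm in}+\frac{v\gamma}2\|u\|_{\rm out}\|\tilde j\|_{\rm out}.\tag{B4}
$$

Completing the two squares and using $\|u\|\le\delta$ proves Eq. (13).

For Eq. (15), take $\rho=\Delta=0$ and $v=2k_0/(1+k_0)$. Up to $O(\alpha)$,

$$
M=\frac{k_0(1-k_0)}{1+k_0},\qquad B=\frac{k_0^2(1-k_0)}{1+k_0}.
$$

Equation (B4) shows that $1-\tau=O(\alpha^2)$ and that $\|\tilde s\|=O(\alpha)$ at both ends, uniformly in $L$. Equation (A4), applied to $u^2$ minus its mean, then gives $\|u\|^2=\alpha^2/2+O(\alpha^3)$. Using this value in place of $\delta^2$ gives Eq. (15).

### 3. Static imperfections

For $h=h(\phi,x)$ and $\kappa=0$, energy is still conserved, while $p_t+e_x=\frac12j^2\partial_xh$. Here $\partial_xh$ is taken at fixed $\phi$. Choose $v(x)$ with $v(L)=v_*$ and $v'=v\max_\phi|\partial_x\ln h|$. Since $e\ge\frac12hj^2$,

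$$
(e-vp)_t+(sj-ve)_x=-v'e-\tfrac v2j^2\partial_xh\le0 .
$$

Appendix A and Eq. (B1) therefore apply with $v=v_*e^{-W}$ at the inlet and $v=v_*$ at the outlet. This gives Eq. (18).

## Appendix C: Existence and stability of the limit cycle

Reversing the signs of $\phi$, $\sigma$, $\kappa$, and $j_0$ is a symmetry, so we take $j_0>0$. Let

$$
Y=(s-k_0j_0,\ j-j_0,\ \sigma-\Delta j_0e^{-z}),
$$

and let $\|Y\|$ now denote its spatial $L^2$ norm. The EOM becomes

$$
\mathcal MY_t=\mathcal AY+F,\qquad\mathcal M=\operatorname{diag}(1,h,1),\qquad F=(\tfrac12h'j^2,\,-h'sj,\,0),\tag{C1}
$$

where $\mathcal AY=(-\partial_xY_2,\,-\partial_xY_1,\,(\partial_z^2Y_3-Y_3)/T)$. The domain $\mathcal X\subset H^1\times H^1\times H^2$ of $\mathcal A$ is defined by the homogeneous boundary conditions. Its norm is equivalent to $\|Y\|_{\mathcal X}=\|Y\|+\|\mathcal AY\|$.

The field $\phi$ is fixed by $Y$ and its spatial mean $\bar\phi$ through $\phi_x=-hj-\kappa$. The only properties of $h$ used below are its periodicity and the fact that $h-1$ and its derivatives are $O(\alpha)$. The proof therefore covers the imperfections of Sec. V.

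### 1. Local existence

By Eq. (A2), $\mathcal A$ is dissipative in the energy norm. Its resolvent equation is a uniquely solvable ordinary boundary-value problem. For a given $h(x,t)$ that is $C^1$ in time, the operators $\mathcal M^{-1}\mathcal A$ thus form a stable family of generators with the fixed domain $\mathcal X$.

We use Kato's theorem [18]. For a stable family with a fixed domain and strongly $C^1$ time dependence, the linear problem with $C^1$ forcing and data in the domain has a unique classical solution. We iterate Eq. (C1) with $\phi=\phi|_{t=0}+\int s\,dt$. On a short time interval, the energy estimates for $Y_t$ and for differences bound the iterates in $\mathcal X$ and make them contract in $L^2$. This gives a unique regular solution, which continues as long as $\|Y\|_{\mathcal X}$ is bounded. The constraint is preserved because $(\phi_x+hj)_t=0$.

### 2. Linear decay estimate

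Let $Y$ solve $\mathcal MY_t=\mathcal AY+f$, and define

$$
V=\frac12\int_0^L(Y_1^2+hY_2^2)\,dx+E_\sigma-\frac\epsilon L\int_0^Lx\,hY_1Y_2\,dx .
$$

Here $E_\sigma$ and $\mathcal D$ are evaluated on $Y_3$. For small $\epsilon$, $V$ is equivalent to $\|Y\|^2$. Integration by parts and Eq. (A2) give

$$
\begin{aligned}
\dot V\le{}&-k_\infty Y_2(L)^2-\mathcal D+\frac\epsilon2(Y_1^2+hY_2^2)\big|_{x=L}-\frac\epsilon{2L}\int_0^L(Y_1^2+hY_2^2)\,dx\\
&+C\big(\|h_t\|_\infty+\|h_x\|_\infty\big)\|Y\|^2+C\|f\|\|Y\| ,
\end{aligned}
$$

where $h_t$ and $h_x$ are total derivatives. By the second relation in Eq. (A2), the third term is at most half the size of the first two when $\epsilon$ is small. Also $\mathcal D\ge2E_\sigma/T$. If $h_t$ and $h_x$ are small, we obtain constants $C_0,\mu>0$, independent of $\alpha$, such that

$$
\|Y(t)\|\le C_0e^{-\mu t}\|Y(0)\|+C_0\int_0^te^{-\mu(t-t')}\|f(t')\|\,dt' .\tag{C2}
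$$

### 3. Global existence

Suppose that $\|Y\|_{\mathcal X}$ stays below a fixed bound on some time interval. Then $s$ and $j$ are bounded, and $h_t$, $h_x$, and $\|F\|$ are $O(\alpha)$. The derivative $Y_t$ solves the linear problem with forcing $F_t-\mathcal M_tY_t$, whose norm is also $O(\alpha)$.

Apply Eq. (C2) to $Y$ and, through difference quotients, to $Y_t$. After enlarging $C_0$, we find

$$
\|Y(t)\|_{\mathcal X}\le C_0e^{-\mu t}\|Y(0)\|_{\mathcal X}+C\alpha .\tag{C3}
$$

Only $C$ depends on the assumed bound. For $\|Y(0)\|_{\mathcal X}\le R$, take that bound to be $C_0R+1$. When $C\alpha<1$ it is never reached, so the solution is global and Eq. (C3) holds for all time.

### 4. Return map

Choose $\epsilon_0$ so that $\|Y\|_{\mathcal X}\le2C_0\epsilon_0$ implies $|\partial_t\bar\phi-k_0j_0|\le k_0j_0/2$. The ball $\mathcal B=\{\|Y\|_{\mathcal X}\le\epsilon_0\}$ is complete in the $L^2$ norm, because it is weakly compact in $\mathcal X$.

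Let $\mathcal P_n$ map the value $Y\in\mathcal B$ at $\bar\phi=0$ to its value at $\bar\phi=n\pi$. The elapsed time lies between two constant multiples of $n$. By Eq. (C3), $\mathcal P_n$ maps $\mathcal B$ into itself for large $n$ and small $\alpha$.

Consider two solutions that start in $\mathcal B$ with $\bar\phi=0$. Denote the differences of $Y$, $\phi$, and $\bar\phi$ by $\check Y$, $\check\phi$, and $\psi$. The constraint gives $\|\check\phi\|_\infty\le C(|\psi|+\|\check Y\|)$, and $|\dot\psi|\le C\|\check Y\|$. The difference $\check Y$ solves the linear problem with a forcing of norm at most $C\alpha(\|\check Y\|+\|\check\phi\|_\infty)$. Up to the later of the two return times, Eq. (C2) and Gronwall's inequality give

$$
\|\check Y(t)\|\le(C_0e^{-\mu t}+C_n\alpha)\|\check Y(0)\|,\qquad|\psi(t)|\le(C+C_n\alpha)\|\check Y(0)\|.\tag{C4}
$$

The two return times differ by at most $C\sup|\psi|$. Between them, $\|Y_t\|\le C(e^{-\mu t}+\alpha)$ by Eq. (C3). The $L^2$ Lipschitz constant of $\mathcal P_n$ is therefore at most $Ce^{-cn}+C_n\alpha$, with $c>0$. Choosing first $n$ and then $\alpha_0$ makes it less than $1/2$.

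Thus $\mathcal P_n$ has a unique fixed point $Y_*$. By Eq. (C3), $\|Y\|_{\mathcal X}=O(\alpha)$ along its orbit. Hence $\mathcal P_1Y_*$ lies in $\mathcal B$. It is also a fixed point of $\mathcal P_n$, so it equals $Y_*$. This gives the periodic solution, and $\Omega=k_0j_0\tau$ follows from Eq. (A3).

By Eq. (C3), every solution with $\|Y(0)\|_{\mathcal X}\le R$ eventually enters $\mathcal B$. Its successive returns converge geometrically to $Y_*$, and the differences of the return times are summable. Together with Eq. (C4), this proves Theorem 2(a).

## Appendix D: Transmission at second order

On the limit cycle, $\|Y\|_{\mathcal X}$ and $\|Y_t\|$ are $O(\alpha)$. After a time shift, $\phi=\Omega t-gx+O(\alpha)$ uniformly, with $g=j_0+\kappa$ and $\Omega=k_0j_0+O(\alpha)$.

Write Eq. (7) as $s_t+j_x=f_1$ and $j_t+s_x=f_2$. In $L^2$,

$$
\begin{aligned}
f_1&=\tfrac12h'j^2=-\alpha j_0^2\sin(2\Omega t-2gx)+O(\alpha^2),\\
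f_2&=-h'sj+(1-h)j_t=2\alpha k_0j_0^2\sin(2\Omega t-2gx)+O(\alpha^2).
\end{aligned}\tag{D1}
$$

Expand each oscillating quantity as $\operatorname{Re}\sum_{m\ge1}(\cdot)_me^{i\omega_mt}$, with $\omega_m=2m\Omega$. Each harmonic satisfies

$$
\partial_x(j_m\cos\omega_mx+is_m\sin\omega_mx)=f_{1,m}\cos\omega_mx+if_{2,m}\sin\omega_mx .
$$

The boundary conditions are $j_m(0)=0$ and $s_m(L)=k_{\omega_m}j_m(L)$. Integrating over $x$ gives

$$
d(\omega_m)\,j_m(L)=\int_0^L(f_{1,m}\cos\omega_mx+if_{2,m}\sin\omega_mx)\,dx,\tag{D2}
$$

where $d(\omega)=\cos\omega L+ik_\omega\sin\omega L$. For all real $\omega$,

$$
|d(\omega)|\ge\tfrac12\big(|1+k_\omega|-|1-k_\omega|\big)\ge\frac{k_\infty}{1+k_0}.
$$

Equations (D1) and (D2) give $j_1(L)=\alpha j_0N/d(2k_0j_0)+O(\alpha^2)$. By Parseval's identity, $\sum_{m\ge2}|j_m(L)|^2=O(\alpha^4)$.

Energy conservation over one period gives the exact relation

$$
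k_0j_0^2\,\tau(1-\tau)=\tfrac12\sum_{m\ge1}\operatorname{Re}k_{\omega_m}\,|j_m(L)|^2 .\tag{D3}
$$

Since $\tau=1+O(\alpha)$, Eq. (16) follows.

For $\kappa=0$ and $k_0\ne1$, the integral (17) is

$$
N=\frac{(1-2k_0^2)-e^{-2ij_0L}\big[(1-2k_0^2)\cos\omega L-ik_0\sin\omega L\big]}{2(1-k_0^2)} .
$$

Take an Ohmic lead with irrational $k_0<1$. At the lengths where $\cos\omega L=0$, the phases $e^{-2ij_0L}\sin\omega L$ are dense in the unit circle. The supremum over $L$ of the coefficient of $\alpha^2$ in Eq. (16) is therefore at least

$$
\frac{(k_0+|1-2k_0^2|)^2}{8k_0^2(1-k_0^2)^2}.
$$

Its ratio to the upper bound in Eq. (15) is $(k_0+|1-2k_0^2|)^2/(1+k_0)^2$, which tends to one as $k_0\to0$ or $k_0\to1$.

## Appendix E: Derivation of the Landau criterion

### 1. Traveling waves

The EOM for $\Phi(x-vt)$ has the first integral

$$
(a-v^2)\Phi'^2=I+\kappa^2a .\tag{E1}
$$

For $\kappa=0$ this appears in Ref. [9]. If $v^2$ lies outside $[1-\alpha,1+\alpha]$, write $\Phi'=Q(\Phi)$. A winding profile requires $Q^2>0$ at every angle, which restricts $I$ to an open half-line. On it, the wavelength $\int_0^\pi d\phi/|Q|$ varies monotonically between $\infty$ and $0$. Each $g\neq0$ therefore selects exactly one wave, up to translation.

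If $v^2$ lies inside the interval, a winding profile reaches an angle where $a=v^2$. Then $I=-\kappa^2v^2$, and $(a-v^2)(\Phi'^2-\kappa^2)=0$. Hence $\Phi'=\pm\kappa$, which proves Theorem 3(c).

### 2. Subsonic waves

We complete a square in the manner of Bogomol'nyi [19]. By Eq. (E1),

$$
\begin{aligned}
\eta&\equiv\tfrac12(\phi_t+v\phi_x)^2+\tfrac12(a-v^2)\,[\phi_x-Q(\phi)]^2\\
&=e-vp-\big[(a-v^2)Q+\kappa a\big]\phi_x+\tfrac12I .
\end{aligned}\tag{E2}
$$

The term linear in $\phi_x$ is a total derivative, so $\int\eta\,dx$ is conserved. For $\phi=\Phi(x-vt+U)$,

$$
\eta=\tfrac12Q^2\big[(U_t+vU_x)^2+(a-v^2)U_x^2\big].
$$

Since $1-\alpha-v^2\le a-v^2\le1+\alpha$, Eq. (19) follows.

In the film, let $A_v=A-v^2\hat x\hat x^{\mathsf T}$ and

$$
\eta=\tfrac12(\theta_t+v\theta_x)^2+\tfrac12(\nabla\theta-Q\hat x)\cdot A_v(\nabla\theta-Q\hat x).
$$

The cross term $Q\,\hat x\cdot A_v\nabla\theta$ is a divergence, because $Q$ and $A_v$ depend only on $\theta$. Thus $\int\eta$ is again conserved. Now $\nabla\theta-Q\hat x=Q\nabla U$, and the eigenvalues of $A_v$ lie in $[1-\alpha-v^2,\,1+\alpha]$. This proves Theorem 3(a).

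### 3. Supersonic waves

The linearized EOM has the form $\varphi_{tt}-(a\varphi_x)_x+\mathcal V\varphi=0$ for some potential $\mathcal V$. By translation invariance, $\Phi'$ solves it. Putting $\varphi=\Phi'U$ and $w=\Phi'^2$ therefore gives

$$
(wU_t)_t=(waU_x)_x .
$$

Let $\xi=x-vt$ and $n=v^2-a>0$. Substitute

$$
U=\exp\Big(\lambda t+\lambda\int^\xi\frac{v\,d\xi'}{n}\Big)f,\qquad d\zeta=\frac{\sqrt a\,d\xi}{n}.
$$

The result is the Hill equation

$$
(Zf_\zeta)_\zeta=\lambda^2Zf,\qquad Z=\sqrt a\,w=\sqrt a\;\frac{I+\kappa^2a}{a-v^2}>0 .\tag{E3}
$$

The coefficient $Z$ is not constant, since $\sqrt a$ is not a rational function of $a$.

The function $\sqrt Zf$ solves a Schrödinger equation with energy $-\lambda^2$ and periodic potential $(\sqrt Z)_{\zeta\zeta}/\sqrt Z$. Its spectrum starts at zero, because $\sqrt Z$ is a positive periodic solution. The potential is not constant, for otherwise it would vanish and $Z$ would be constant. Borg's theorem [20] states that a real periodic potential whose spectrum has no gap above its bottom is constant. Hence there is a gap, at some $\lambda=i\omega$ with real $\omega\ne0$.

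Let $e^{\pm\Lambda(\lambda)}$, with $\Lambda\ge0$, be the moduli of the two Floquet multipliers of Eq. (E3). The function $\Lambda$ is continuous, and $\Lambda(i\omega)>0$. Differentiating the length of the vector $\sqrt Z(f,f_\zeta/\lambda)$ gives, for $\Gamma\ge0$,

$$
\Lambda(\Gamma+i\omega)\le\Gamma\oint\frac{\sqrt a\,d\xi}n+\frac12\oint|d\ln Z| ,
$$

where the integrals run over one period.

Because $\sqrt a<|v|$, the function $\Lambda(\Gamma+i\omega)-\Gamma\oint|v|\,d\xi/n$ is negative for large $\Gamma$. It is positive at $\Gamma=0$, so it vanishes at some $\Gamma>0$. At that point one Floquet solution exactly compensates the spatial growth of the exponential factor in $U$. The perturbation is bounded in $x$ and grows as $e^{\Gamma t}$, which proves Theorem 3(b).
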